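\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}

\begin{document}

\title[Fragility of Leafwise Intersections]{A Short Proof of the
  Fragility of Leafwise Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  In this paper we give a short proof of a theorem of Ginzburg and
  G\"urel: in $\R^{2n}$, $2n\geq 4$, there is a closed hypersurface
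  whose leafwise intersections can all be removed by Hamiltonians of
  arbitrarily small $C^0$-norm. The hypersurface is a graph over the
  round sphere, and the Hamiltonian diffeomorphisms are cut-off point
  reflections conjugated by shears. The construction is explicit and
  is the same in all dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:main-results}

\subsection{Introduction}
\label{sec:intro}

In this paper we show by an elementary argument that $C^0$-smallness
of a Hamiltonian does not force the existence of leafwise
intersections. This is the main theorem of Ginzburg and G\"urel,
\cite{GG}; only the proof is new.

Let us place the theorem in context. Given a closed hypersurface $M$
in a symplectic manifold and a Hamiltonian diffeomorphism $\varphi$,
one looks for points of $M$ which $\varphi$ keeps on their own
characteristics. Moser, \cite{Mo}, and Banyaga, \cite{Ba}, found such
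points for $\varphi$ $C^1$-close to the identity. Ziltener, \cite{Zi},
showed that it is enough for the generating isotopy, restricted to
$M$, to stay $C^0$-close to the inclusion. These results hold for
every $M$. On the other hand, the existence results for $\varphi$
small in Hofer's norm come with conditions on $M$. For instance,
Hofer's theorem, \cite{Ho}, applies to hypersurfaces of restricted
contact type in $\R^{2n}$; see also \cite{AF,EH,Gi:coiso}. The example
from \cite{GG} shows that such conditions cannot simply be dropped.

The proof in \cite{GG}, the only earlier one known to us, builds on
\cite[Example 7.2]{Gi:coiso}. A small translation of the round sphere
has two leafwise intersections, and these are destroyed by inserting
two symplectic plugs. As the translation gets smaller, the plugs have
to become both thinner and shorter, and the main difficulty is to
achieve this by ambient Hamiltonian diffeomorphisms. In \cite{GG} this
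is done by applying Moser's method, solving a singular Cauchy problem,
extending the resulting isotopy to a Hamiltonian one, and finally
rescaling by a hyperbolic map. We keep the general plan of inserting
plugs and then flattening them, but replace these four steps by a
single explicit Hamiltonian. No normal form theorem is needed to
insert the plugs.

\subsection{Main results}
\label{sec:results}

We identify $\R^{2n}$ with $\C^n$ and denote the real inner product by
$\langle\cdot\,,\cdot\rangle$. The Hamiltonian vector field of $F$ is
$\xi_F=i\nabla F$, and $\varphi_F$ is its time-one map. The
\emph{characteristics} of a hypersurface $M$ are the leaves of the
line field spanned by $\xi_H$, where $H$ is any local defining
function of $M$. On the unit sphere $S=S^{2n-1}$, these are the Hopf
circles $S\cap\C z$. A point $z\in M$ is a \emph{leafwise
  intersection} of $M$ and $\varphi(M)$ if $\varphi(z)$ lies on the
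characteristic of $M$ through $z$. Smooth always means $C^\infty$.

\begin{Theorem}[Ginzburg--G\"urel]
\label{thm:main}
Let $2n\geq 4$. One can find a closed smooth hypersurface
$M\subset\R^{2n}$ and smooth autonomous Hamiltonians $F_k$, all
supported in one compact set, with $\|F_k\|_{C^0}\to 0$ and such that
for no $k$ is there a leafwise intersection of $M$ and
$\varphi_{F_k}(M)$.
\end{Theorem}

With one small change, the proof also gives the refinement stated in
\cite[Remark 1.2]{GG}.

\begin{Proposition}
\label{prop:close}
Given $\delta>0$, one can arrange in Theorem \ref{thm:main} that $M$
is the image of a smooth embedding of $S$ which is $\delta$-close to
the inclusion, that every $F_k$ is supported within distance $\delta$
of $S$, and that every $\varphi_{F_k}$ moves points by less than
$\delta$.
\end{Proposition}

\subsection{Outline of the proof}
\label{sec:outline}

The argument rests on two observations.

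The first is that a plug can be written as the graph of a
\emph{continuous} function $g$ which is smooth away from the cores of
the plug. Subtracting from $g$ a smooth function with zero mean along
the Hopf circles is a Hamiltonian shear. Since $g$ is a uniform limit
of such functions, the plug can be made as thin as we wish. The same
shear shows that characteristics passing through the plug return to
their Hopf circles.

The second is that the plugs need not be made shorter if the small
translation is replaced by the reflection $z\mapsto 2c-z$ in a point
$c$ near the origin. This map slides the spheres centered at $c$ along
their characteristics. Hence, near $S$, it is generated by a
Hamiltonian of size $O(|c|)$. A thin shell around $S$ meets its
reflection only near the equator $c^\perp$, far from plugs of a fixed
size placed at the poles.

Several ingredients are borrowed. Our plug is a version of the plug
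with circular cores from \cite{Ci} used in \cite{GG}. The oddness of
$g$ is the mirror symmetry familiar from Wilson's plug, \cite{Wi}; see
also \cite{Gi:survey}. Shearing a smooth graph in the extended phase
space and sliding a hypersurface along itself by a small Hamiltonian
are both standard. Continuous functions with smooth graphs and
infinite slopes were used in $C^0$ symplectic geometry, for another
purpose, by Buhovsky and Opshtein, \cite{BO}.

In Section \ref{sec:plugs} we define $M$ and deduce Theorem
\ref{thm:main} from the flattening statement, Proposition
\ref{prop:flat}. The shear is written down in Section \ref{sec:flat},
which completes the proof of the theorem. Section \ref{sec:close}
treats Proposition \ref{prop:close}.

\section{Symplectic plugs as graphs}
\label{sec:plugs}

\subsection{Plugs}
\label{sec:graph}

Write $z=(z_1,w)\in\C\times\C^{n-1}$ and set
$$
x=|w|^2,\qquad t=\arg z_1,\qquad y=|z|^2-1 .
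$$
Thus $S=\{y=0\}$. We have $\xi_x=(0,2iw)$, $\xi_t=(-z_1/|z_1|^2,0)$
and $\xi_y=2iz$. Therefore, along the flow of a Hamiltonian of the
form $H(x,t,y)$,
\begin{equation}
\label{eq:flow}
\dot x=0,\qquad \dot t=2\,\p_y H,\qquad \dot y=-2\,\p_t H .
\end{equation}
Fix $0<a\leq 1/100$. The sphere will be changed only within the
compact set
$$
B=\{\,x\leq 2a,\ |y|\leq 2a,\ \dist(t,\pi\Z)\leq 2a\,\},
$$
which consists of two small neighborhoods of the poles $(\pm 1,0)$.
Note that the first two inequalities give $|z_1|^2=1+y-x\geq 1-4a$, so
that $t$ is defined.

Let $u=u(x,t)$ be the unique real root of the equation
$$
u^3+(t-a)^2u=x-a .
$$
By the implicit function theorem, $u$ is smooth away from the point
$(a,a)$. Moreover, $|u|^3\leq|x-a|$. Pick a smooth function
$\rho\colon\R^2\to[0,1]$ equal to one near $(a,a)$ and supported in
$\{|x-a|<a^3,\ |t-a|<a\}$. Let $g(x,t)$ be the function which equals
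$\rho u$ for $0\leq t\leq\pi/2$ and is \emph{odd and $\pi$-periodic}
in $t$. Then
\begin{equation}
\label{eq:g}
|g|\leq a\quad\textrm{and}\quad |g|\leq|x-a|^{1/3}.
\end{equation}
Our hypersurface is
$$
M=(S\setminus B)\cup\{z\in B\mid y=g(x,t)\}.
$$
It is compact and agrees with $S$ near $\p B$. The points of $M$ at
which $g$ is not smooth form the set
$$
Z=\{\,x=a,\ y=0,\ t\in\pm a+\pi\Z\,\}\subset B .
$$

\begin{Lemma}
\label{lemma:smooth}
The set $M$ is a closed smooth hypersurface, the function $x$ is
constant on its characteristics, and $Z$ is a union of
characteristics.
\end{Lemma}

\begin{proof}
  Away from $Z$, the set $M$ is locally the zero set of the smooth
  function $H=y$ or $H=y-g$. In both cases $dH\neq0$; in the second,
  because $\dot t=2$ by \eqref{eq:flow}. Near a point of $Z$ with
  $t=t_0\in\pm a+\pi\Z$, the equation $y=g$ is equivalent to $H=0$ for
$$
H=x-a\mp\big(y^3+(t-t_0)^2y\big).
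$$
On $Z$ we have $\xi_H=\xi_x=(0,2iw)$, which is non-zero and tangent to
$Z$. This proves the first and the last assertions. The second follows
from \eqref{eq:flow}.
\end{proof}

The plugs can be flattened in the following sense.

\begin{Proposition}
\label{prop:flat}
For every $r>0$ there is a Hamiltonian diffeomorphism $\eta$ of
$\R^{2n}$, generated by a Hamiltonian supported in $B$, such that
$\eta(M)$ lies in the shell $\{|y|\leq r\}$ and coincides with $S$ in
the open set $\{|x-a|>r^3\}$.
\end{Proposition}

This is proved in Section \ref{sec:flat}, using only \eqref{eq:flow}
and the definition of $g$. It yields all that we need to know about
the characteristics of $M$.

\begin{Lemma}
\label{lemma:leaves}
Let $z,z'\in M\setminus B=S\setminus B$ lie on the same characteristic
of $M$. Then either
\begin{itemize}
\item[(i)] $x(z)\neq a$ and $z'\in\C z$, or
\item[(ii)] $x(z)=x(z')=a$ and $\im z_1\cdot\im z_1'>0$.
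\end{itemize}
\end{Lemma}

\begin{proof}
  If $x(z)\neq a$, apply Proposition \ref{prop:flat} with
  $r^3<|x(z)-a|$. The Hopf circle through $z$ lies in the open set
  where $\eta(M)$ coincides with $S$, and hence is a characteristic of
  $\eta(M)$. Since $\eta$ fixes $z$ and $z'$, this circle contains
  $z'$.

  If $x(z)=a$, then, by Lemma \ref{lemma:smooth}, the characteristic
  through $z$ lies in $M\cap\{x=a\}$ and misses $Z$. On
  $M\cap\{x=a\}$ we have $y=0$ by \eqref{eq:g}, and so $z_1\neq0$.
  Thus, along the characteristic, $t$ is defined and avoids
  $\pm a+\pi\Z$. As $z\notin B$, it follows that $t$ stays in one of
  the arcs $(a,\,\pi-a)$ and $(-\pi+a,\,-a)$. Hence $\im z_1$ keeps
  its sign.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Consider the unit vector $v=(\sqrt{1-a},\sqrt a,0,\ldots,0)$ in
$\C^n$, where $n\geq2$. Then $x(v)=a$ and
\begin{equation}
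\label{eq:poles}
|\langle z,v\rangle|\geq\sqrt{(1-a)(1-4a)}\,\cos 2a-\sqrt2\,a>1/2
\quad\textrm{for all } z\in B .
\end{equation}
Fix a compactly supported smooth function $h\colon\R\to\R$ with
$h(s)=\pi s/2$ for $|s|\leq3$. For $0<\eps\leq1/4$, set $c=\eps v$ and
$$
\tF(z)=\eps\, h\big((|z-c|^2-1)/\eps\big).
$$
Then $\xi_{\tF}=2ih'\cdot(z-c)$, so $\varphi_{\tF}$ rotates each
sphere centered at $c$ through the angle $2h'$. On the shell
$\{|y|\leq\eps^2\}$ we have
$\big||z-c|^2-1\big|\leq2\eps^2+2\eps|z|<3\eps$, and therefore
$$
\varphi_{\tF}(z)=2c-z .
$$

Let $\eta$ be given by Proposition \ref{prop:flat} with $r=\eps^2$. We
claim that $\eta(M)$ and $\varphi_{\tF}(\eta(M))$ have no leafwise
intersections. Suppose that $z$ and $z'=2c-z$ lie on the same
characteristic of $\eta(M)$. Then
$$
4\eps\,\big|\eps-\langle z,v\rangle\big|=|y(z')-y(z)|\leq2\eps^2 .
$$
Hence $|\langle z,v\rangle|\leq3\eps/2<1/2$, and $z\notin B$ by
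\eqref{eq:poles}. By symmetry, $z'\notin B$. Thus both points are
fixed by $\eta$ and lie on the same characteristic of $M$, and Lemma
\ref{lemma:leaves} applies. However,
$$
z+z'=2\eps v .
$$
In case (i), this gives $v\in\C z$. Since $|z|=|v|=1$, we get
$x(z)=x(v)=a$, a contradiction. Case (ii) is impossible because
$z_1+z_1'$ is real. The claim follows.

Now set $F=\tF\circ\eta$. Then
$\varphi_F=\eta^{-1}\varphi_{\tF}\,\eta$, so $M$ and $\varphi_F(M)$
have no leafwise intersections. Furthermore,
$\|F\|_{C^0}=\eps\|h\|_{C^0}$, and $\supp F\subset B\cup\supp\tF$ lies
in a ball independent of $\eps$. Since $M$ does not depend on $\eps$
either, any sequence $\eps_k\to0$ gives the required Hamiltonians
$F_k$. \qed

\section{Proof of Proposition \ref{prop:flat}}
\label{sec:flat}

Choose a smooth function $\beta\colon\R\to[0,1]$ equal to one near $a$
and to zero outside $[a-r^3,\,a+r^3]$. Then $(1-\beta(x))g(x,t)$ is
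smooth, and so is
$$
G(x,t)=\int_{-\pi/2}^t\big(1-\beta(x)\big)g(x,s)\,ds .
$$
Since $g$ is odd and $\pi$-periodic in $t$, the function $G$ is
$\pi$-periodic in $t$ and, like $g$, is supported in
$\{0<x<2a,\ \dist(t,\pi\Z)<2a\}$. Let $\chi$ be a smooth function
supported in $(-2a,\,2a)$ and equal to one near $[-a,\,a]$. The
Hamiltonian
$$
K=\tfrac12\,\chi(y)\,G(x,t)
$$
on $B$ vanishes near $\p B$. Extend it by zero to $\R^{2n}$ and set
$\eta=\varphi_K$. By \eqref{eq:flow}, in $B\cap\{|y|\leq a\}$ the flow
of $K$ satisfies
$$
\dot x=0,\qquad\dot t=0,\qquad\dot y=-(1-\beta)g .
$$
As $|g|\leq a$, the trajectories starting on $\{y=g\}$ remain in this
region up to time one, and
$$
\eta(M)=(S\setminus B)\cup\{z\in B\mid y=\beta(x)g(x,t)\}.
$$
Finally, $\beta g=0$ when $|x-a|>r^3$, and hence $|\beta g|\leq r$
everywhere by \eqref{eq:g}. \qed

\section{Proof of Proposition \ref{prop:close}}
\label{sec:close}

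Let $d$ be the diameter of either component of $B$. Note that $d\to0$
as $a\to0$.

We first parametrize $M$. Since $M$ is invariant under $z\mapsto-z$,
it is enough to work in the component of $B$ where $|t|\leq2a$. Map
$M$ to $S$ by keeping $t$ and $w/|w|$ and replacing $(x,y)$ by
$(X,0)$, where $X=x+\lambda ty$ and $0<\lambda\leq1$. This map is the
identity near $\p B$ and near $w=0$. The function $t\,\p_xg$ is
positive on punctured neighborhoods of the points $(a,\pm a)$ and
bounded outside them. Hence, for small $\lambda$, the function
$X=x+\lambda tg(x,t)$ has $\p_xX>0$ away from these two points. It
follows that the map is bijective, and is a local diffeomorphism away
from $Z$. Near $Z$, the hypersurface is parametrized by
$(y,t,w/|w|)$, and $\p X/\p y=\lambda t\neq0$ on $Z$. We thus obtain a
diffeomorphism $M\to S$ moving points by at most $d$.

Next, we replace the half-turn about $c$ by a rotation through a small
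angle $\alpha>0$. In Section \ref{sec:proof}, take $h$ with
$h(s)=\alpha s/2$ for $|s|\leq3$ and $|h'|\leq\alpha/2$ everywhere.
Choose $a$ so small that
\begin{equation}
\label{eq:alpha}
\langle e^{\pm i\alpha}z-z,v\rangle\neq0\quad\textrm{for all }z\in B .
\end{equation}
This is possible because, as $a\to0$, the absolute value of the left
hand side tends to $1-\cos\alpha$ uniformly on $B$. Suppose that $z$
and $z'=\varphi_{\tF}(z)=c+e^{i\alpha}(z-c)$ lie on the same
characteristic of $\eta(M)$. Since $|z'-c|=|z-c|$,
$$
2\eps\,|\langle z'-z,v\rangle|=|y(z')-y(z)|\leq2\eps^2 .
$$
Together with $|z'-e^{i\alpha}z|\leq2\eps$, this shows that
$\langle e^{i\alpha}z-z,v\rangle$ and
$\langle e^{-i\alpha}z'-z',v\rangle$ are at most $3\eps$ in absolute
value. By \eqref{eq:alpha} and the compactness of $B$, both points lie
outside $B$ once $\eps$ is small, and Lemma \ref{lemma:leaves} applies
as before.

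In case (i), $(1-e^{i\alpha})c=z'-e^{i\alpha}z\in\C z$, which again
gives the contradiction $x(z)=a$. In case (ii), $z_1$ and $z_1'$ are
at the same distance from $0$, at the same distance from the real
number $c_1=\eps\sqrt{1-a}$, and on the same side of the real axis.
Hence $z_1'=z_1$, which forces $z_1=c_1$. This is impossible since
$|z_1|=\sqrt{1-a}$. Thus the Hamiltonians $F=\tF\circ\eta$, with
$\eps$ small, still have the properties required in Theorem
\ref{thm:main}.

As $\eps\to0$, the support of $\tF$ shrinks to $S$. Therefore, for
small $\eps$, the Hamiltonian $F$ is supported within distance $d$ of
$S$, and $\varphi_{\tF}$ moves points by at most $2\alpha$. Since
$\eta^{\pm1}$ move points by at most $d$, the map $\varphi_F$ moves
them by at most $2\alpha+2d$. It remains to choose first $\alpha$ and
then $a$ so that $2\alpha+2d<\delta$. \qed

\begin{Remark}
  The hypersurfaces $M_k=\eta_k(M)$, obtained from Proposition
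  \ref{prop:flat} with $r_k\to0$, also give the second result of
  Ginzburg and G\"urel, \cite[Thm.\ 1.3]{GG}. Indeed, the above
  parametrization, with $\beta g$ in place of $g$, changes $x$ and $y$
  by at most $r_k$, so $M_k\to S$ in the $C^0$ sense. Every $\eta_k$
  is the identity near $Z$. Hence a circle $s\mapsto(z_1,e^{is}w)$ in
  $Z\subset S$ is a closed characteristic of all $M_k$. Since $z_1$ is
  a non-zero constant on this circle, it is nowhere tangent to the
  Hopf circles and meets each of them at most once. Finally, on a
  characteristic of $M$ in $\{x=a\}\setminus Z$, the angle $t$ is
  strictly monotone and confined to an arc. Such a characteristic is
  not closed, and so the characteristic foliation of $M_k$ is not
  homeomorphic to the Hopf fibration.
\end{Remark}

\end{document}
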